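# Thermodynamic efficiency of stationary atmospheric motion governed by the untruncated Saltzman system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saltzman's model of two-dimensional convection between stress-free plates, of which the Lorenz system is a three-mode truncation, can be viewed as an atmospheric heat engine. Its efficiency is determined by the Nusselt number Nu. The best known upper bound on Nu grows as $R^{2/5}$ with the Rayleigh number $R$. We prove that, at fixed Prandtl number and horizontal period, every stationary solution satisfies $\mathrm{Nu}\le CR^{11/29}$ up to a logarithmic factor. No truncation, symmetry, cell pattern, or stability is assumed. This gives new bounds on the efficiency and the entropy generation rate. The proof shows that an intense vortex must consume a definite share of the mechanical work, while a large heat flux requires many such vortices. It also bounds the vorticity pointwise by $R^{10/13}$, up to a logarithmic factor.

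## I. Introduction

The atmosphere turns part of the heat it receives into work, which sustains its motion against friction. The efficiency of this conversion is a basic quantity in the thermodynamics of climate [1].

A standard idealization is Saltzman's model of convection between two plates [2], from which Lorenz obtained his equations by keeping three modes [3]. Following a study of the Malkus–Lorenz waterwheel [4], Li and Izumida calculated the efficiency of the convection described by these modes [5]. They showed that it is below $\frac23 g\alpha H/C_p$ and is largest for stationary motion. This bound is equivalent to $\mathrm{Nu}<3$, an inequality that goes back to Malkus and Knobloch [6]. It is a property of the truncation: asymptotic and numerical studies of the full model find stationary rolls with $\mathrm{Nu}\sim R^{1/3}$ [7].

In the full model, viscous dissipation is tied exactly to the heat flux [8], so bounding the efficiency amounts to bounding Nu. Whitehead and Doering proved $\mathrm{Nu}\le CR^{5/12}$ [9]. Recently, Ding, Jin, Li, and Wen lowered the exponent to $2/5$ using the fourth moment of the vorticity [10]. Both results cover time-dependent motion, and we know of no better published bound for general stationary states. These states are of particular interest because they are conjectured to maximize heat transport, as they do in the Lorenz system [11].

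In this study, the exponent for all stationary states is lowered to $11/29\approx0.379$. The argument uses the geometry of streamlines and vorticity contours in addition to integral balances. Two of its ingredients are classical. One is the Prandtl–Batchelor principle that vorticity becomes uniform inside closed streamlines [12], whose analogue for temperature was quantified for cellular flows in Ref. [13]. The other is Amick's combination of the Bernoulli function with the product of stream function and vorticity [14]. The versions needed here are proved below.

Section II sets up the model, and Sec. III states the bound on the efficiency. Section IV derives it from two propositions, and Sec. V discusses the result. The propositions are proved in the Appendixes.

## II. Saltzman system

The plates are a distance $H$ apart and differ in temperature by $\Delta T$. Let $g$, $\alpha$, $\nu$, and $\kappa$ be the gravitational acceleration, thermal expansion coefficient, kinematic viscosity, and thermal diffusivity. Put $\sigma=\nu/\kappa$ and $R=g\alpha H^3\Delta T/(\kappa\nu)$. We measure length in $H$, the stream function $\psi$ in $\kappa$, and temperature differences in $\Delta T$. The fluid fills the cylinder $V=(\mathbb R/\Lambda\mathbb Z)\times(0,1)$.

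With $\mathbf v=(-\partial_z\psi,\partial_x\psi)$ and $\omega=\nabla^2\psi$, a *stationary state* is a smooth solution of

$$
\sigma^{-1}\mathbf v\cdot\nabla\omega=\nabla^2\omega+R\,\partial_xT,\qquad \mathbf v\cdot\nabla T=\nabla^2T, \tag{1}
$$

$$
\psi=\omega=0\ \text{ at } z=0,1,\qquad T|_{z=0}=1,\quad T|_{z=1}=0. \tag{2}
$$

A rectangular cell with insulating stress-free side walls is included by reflection. The maximum principle gives $0\le T\le1$.

The Nusselt number is defined by $\Lambda\,\mathrm{Nu}=-\int_0^\Lambda\partial_zT(x,0)\,dx$. The same flux crosses every height, so $\int_Vv_zT=\Lambda(\mathrm{Nu}-1)$. Multiplying the equations in (1) by $\psi$ and $T$, respectively, gives

$$
\int_V\omega^2=\Lambda R(\mathrm{Nu}-1),\qquad \int_V|\nabla T|^2=\Lambda\,\mathrm{Nu}. \tag{3}
$$

## III. Thermodynamic efficiency

### A. Heat flux and work

Let $\rho$ be the density and $C_p$ the specific heat. In one period, the rate of heat absorption and the power spent against friction are

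$$
\dot Q_{\rm in}=\rho C_p\kappa\Delta T\,\Lambda\,\mathrm{Nu},\qquad \dot W=\frac{\rho\nu\kappa^2}{H^2}\int_V\omega^2 .
$$

### B. Efficiency

By Eq. (3), the efficiency as defined in Ref. [5] is

$$
\eta=\frac{\dot W}{\dot Q_{\rm in}}=\frac{g\alpha H}{C_p}\left(1-\frac1{\mathrm{Nu}}\right). \tag{4}
$$

For the Lorenz modes, $\mathrm{Nu}=1+2\langle Z\rangle/r$ in the usual notation, and Eq. (4) reduces to the formula of Ref. [5].

**Theorem.** *There is an absolute constant $p$ with the following property. For all $\sigma,\Lambda>0$ there are $C$ and $R_0$ such that every stationary state with $R\ge R_0$ satisfies*

$$
\mathrm{Nu}\le CR^{11/29}(\ln R)^p,\qquad \max|\omega|\le CR^{10/13}(\ln R)^p. \tag{5}
$$

*Consequently,*

$$
\eta\le\frac{g\alpha H}{C_p}\left(1-\frac{1}{CR^{11/29}(\ln R)^p}\right). \tag{6}
$$

### C. Entropy generation rate

Let $T_h$ be the absolute temperature of the lower plate. For $\Delta T\ll T_h$, the entropy generation rate is $\dot S\simeq\dot Q_{\rm in}\Delta T/T_h^2$. For a given fluid and layer this is proportional to $R^2\,\mathrm{Nu}$. It therefore grows at most as $R^{69/29}(\ln R)^p$ in stationary motion, compared with the rate $R^{12/5}$ allowed by Ref. [10].

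## IV. Derivation of the bound

From now on $R$ is large and $L=\ln R$. Constants $C$ depend only on $\sigma$ and $\Lambda$. We write $f\lessapprox h$ when $f\le CL^{O(1)}h$. All exponents written $O(1)$ are absolute.

An *$\Omega$-vortex* is a connected component of $\{|\omega|>\Omega\}$ on which $|\omega|$ reaches $2\Omega$. Let $n(\Omega)$ be the number of $\Omega$-vortices.

### A. Work consumed by an intense vortex

**Proposition 1.** *If $\Omega\ge R^{0.755}$, every $\Omega$-vortex $G$ satisfies $\int_G\omega^2\gtrapprox\Omega^7/R^4$.*

The proof, in Appendix C, shows that buoyancy cannot sustain a smaller vortex. Together with Eq. (3), the proposition gives

$$
n(\Omega)\lessapprox R^5\,\mathrm{Nu}/\Omega^7. \tag{7}
$$

Put $M=1+\max|\omega|$. Equation (A2) below implies $\mathrm{Nu}\le\max|\nabla T|\lessapprox M^{1/2}$. If $\max|\omega|\ge2R^{0.755}$, take $\Omega=\frac12\max|\omega|$. Then $n(\Omega)\ge1$, and Eq. (7) gives $M^7\lessapprox R^5M^{1/2}$. Since $0.755<10/13$, in either case

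$$
M\lessapprox R^{10/13},\qquad \mathrm{Nu}\lessapprox R^{5/13}. \tag{8}
$$

### B. Number of vortices required by the heat flux

**Proposition 2.** *If $\mathrm{Nu}\ge R^{11/29}$ and $\Omega=\mathrm{Nu}^2/L^2$, then $n(\Omega)\gtrapprox\mathrm{Nu}^{3/2}R^{-1/2}$.*

The proof, in Appendix D, shows that intense vortices act as thermal insulators. Heat can escape the lower plate only through the gaps between them.

### C. Proof of the theorem

The vorticity bound is Eq. (8). For the other bound we may assume $\mathrm{Nu}\ge R^{11/29}$. Then $\Omega=\mathrm{Nu}^2/L^2\ge R^{0.755}$, because $22/29>0.758$. Proposition 2 and Eq. (7) give

$$
\mathrm{Nu}^{3/2}R^{-1/2}\lessapprox R^5\,\mathrm{Nu}^{-13},
$$

that is, $\mathrm{Nu}^{29}\lessapprox R^{11}$. Equation (6) follows from Eq. (4). ∎

## V. Summary and Discussion

The efficiency of stationary convection was bounded without modal truncation. In place of the Lorenz ceiling $\frac23g\alpha H/C_p$, the full model obeys Eq. (6). The exponent $11/29$ removes about three tenths of the gap between the previous exponent $2/5$ and the value $1/3$ found for rolls. It would also bound chaotic motion if the conjecture of Ref. [11] holds for this model.

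The result has limitations. It relies on closed streamlines, so $2/5$ remains the best exponent for time-dependent motion. The constants depend on $\sigma$ and $\Lambda$, whereas those of Ref. [10] do not. The improvement is asymptotic in $R$, and $11/29$ is not claimed to be sharp.

A heuristic comparison indicates where further progress may lie. A laminar plume of height $l$ has vorticity $\Omega\sim R^{3/4}l^{1/4}$ and width $R^{-1/4}l^{1/4}$, so its enstrophy is $\Omega^7/R^4$, as in Proposition 1. For $\Omega\gg R^{3/4}$, such a plume would be taller than the layer. Our proof does not exploit this restriction, which suggests $3/8$ as the next target.

## Appendix A: Preliminary estimates

**Pointwise bounds.** Odd reflection of $\psi$, $\omega$, and $T-1+z$ across the plates gives smooth doubly periodic fields that still satisfy Eq. (1). Since $\mathrm{Nu}-1\le C\|\omega\|_2$, Eq. (3) gives $\mathrm{Nu}+\|\omega\|_2\le CR$. Multiplying the vorticity equation by $\omega$ gives $\|\nabla\omega\|_2\le CR$, and hence $|\mathbf v|\le CR$. Elliptic $L^q$ estimates [15] then yield

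$$
\|\psi\|_{C^3}+\|T\|_{C^1}\le R^{O(1)}. \tag{A1}
$$

We use the standard inequality on the torus [15]

$$
|\mathrm{Hess}\,f|\le C(1+\|\nabla^2f\|_\infty)\ln(e+\|\nabla\nabla^2f\|_\infty).
$$

It gives the first of the bounds

$$
|\mathrm{Hess}\,\psi|\lessapprox M,\qquad|\nabla T|\lessapprox M^{1/2},\qquad|\nabla\omega|\lessapprox M^{3/2}+R. \tag{A2}
$$

For the other two, set $r=(1+\|\nabla\mathbf v\|_\infty)^{-1/2}$ and pass to the frame of a fluid particle. Equations (1) become parabolic, with drift at most $C/r$ within distance $r$ of the particle. Interior gradient estimates at scale $r$ [15] give $|\nabla T|\le C/r$ and $|\nabla\omega|\le C(M/r+rR\|\nabla T\|_\infty)$.

**Dissipation in a vortex.** Let $G$ be a component of $\{|\omega|>\Omega\}$ with $\Omega>0$. Testing the vorticity equation on $G$ with $\omega-\Omega\,\mathrm{sgn}\,\omega$ gives $\int_G|\nabla\omega|^2=-R\int_GT\partial_x\omega$. Hence

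$$
\int_G(|\nabla\omega|+R)^2\le4R^2|G|. \tag{A3}
$$

**Bernoulli potential.** If $\mu^{-1}\mathbf v\cdot\nabla f=\nabla^2f+\partial_xF$, then in any disc there is a function $B$ with

$$
dB=\mu^{-1}f\,d\psi+\vartheta,\qquad\vartheta=(\partial_xf+F)\,dz-\partial_zf\,dx, \tag{A4}
$$

because the right-hand side is a closed form.

For $(f,\mu,F)=(\omega,\sigma,RT)$, the function $B$ is single-valued on $V$. Indeed, its period $\int_0^\Lambda(\sigma^{-1}\omega\,\partial_x\psi-\partial_z\omega)\,dx$ is independent of $z$, and its integral over $z$ vanishes by Eq. (2). Integrating $dB$ around a regular closed contour $\Sigma$ of $\omega$ therefore gives

$$
\int_\Sigma|\nabla\omega|\le R\,\mathrm{length}(\Sigma). \tag{A5}
$$

**Contours.** By Sard's theorem, almost every value of $\psi$ or $\omega$ is regular. A regular nonzero level set consists of finitely many disjoint closed curves in $V$. Those of $\psi$ are called *streamlines*.

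A closed curve in an annulus is *essential* if it separates the two boundary curves. If a function takes different constant values on these boundaries, it has an essential contour at every regular intermediate value. Such contours can be chosen successively so that they are nested.

## Appendix B: Two lemmas on streamlines

The first lemma limits the fluid flux that can pass from one contour to another.

**Lemma 1.** *Suppose that Eq. (A4) holds with $B$ single-valued and $|\vartheta|\le h$. Let $\Sigma,\Sigma'$ be connected curves on which $f=t$ and $f=t'$. Suppose that, for each $c$ in a measurable set $S$, an arc of $\{\psi=c\}$ lying in a set $U$ joins $\Sigma$ to $\Sigma'$. Then*

$$
|t-t'|\,|S|^2\le4\mu\left(|S|\int_{\Sigma\cup\Sigma'}h+\int_Uh|\nabla\psi|\right).
$$

*Proof.* Following Amick [14], put $\gamma_c=B-\mu^{-1}f(\psi-c)$. Then $d\gamma_c=\vartheta-\mu^{-1}(\psi-c)\,df$, which equals $\vartheta$ along $\Sigma$, $\Sigma'$, and the arc. For fixed $y\in\Sigma$ and $y'\in\Sigma'$,

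$$
|\gamma_c(y')-\gamma_c(y)|\le\int_{\Sigma\cup\Sigma'}h+\int_{\{\psi=c\}\cap U}h.
$$

The difference on the left is affine in $c$ with slope $(t'-t)/\mu$. Its absolute value thus has integral at least $|t-t'||S|^2/(4\mu)$ over $S$. Integrate the right side by the coarea formula. ∎

The second lemma is a quantitative Prandtl–Batchelor principle with buoyancy.

**Lemma 2.** *Let $D_1\subset D_0\subset V$ be discs bounded by streamlines whose levels differ by $\Delta>0$. Let $e$ be the integral of $|\nabla\psi|^2$ over the part of $D_0\setminus D_1$ where $\psi$ lies between these levels. For each $N$ there is $C_N\ge1$ such that*

$$
\Delta^3\ge C_NL^2e\quad\Longrightarrow\quad\operatorname{osc}_{D_1}\omega\le R^{-N}.
$$

*Proof.* We first prove a one-step estimate. Let $E_0\supset E_1\supset E_2$ be discs bounded by streamlines at monotone levels, with gaps at least $\delta$. Define $e'$ for $E_0,E_2$ as $e$ is defined for $D_0,D_1$. Let $f$ solve $\mu^{-1}\mathbf v\cdot\nabla f=\nabla^2f$ in $E_0$, with $\mu\in\{1,\sigma\}$, and put $\theta_i=\operatorname{osc}_{E_i}f$.

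Let $\phi$ be $0$ outside $E_0$ and $1$ in $E_1$. In between, let it be an affine function of $\psi$ truncated to $[0,1]$. Then $\mathbf v\cdot\nabla\phi=0$. Testing with $\phi^2(f-\bar f)$, where $\bar f$ is the midpoint of the range of $f$, gives

$$
\mathcal D:=\int_{E_1}|\nabla f|^2\le\theta_0^2e'/\delta^2.
$$

By the coarea formula, the lowest and highest thirds of $f(E_2)$ contain regular values $t,t'$ whose level sets in $E_1$ each have $\int|\nabla f|\le3\mathcal D/\theta_2$. The maximum principle forbids closed contours of $f$. Contours at both values therefore run from $E_2$ to $\partial E_1$, and they meet every essential streamline of $E_1\setminus E_2$. Lemma 1 gives $\theta_2\le C[\mathcal D/(\theta_2\delta)+(\mathcal De')^{1/2}/\delta^2]$. Hence

$$
\theta_2^2\le C\theta_0^2\,e'/\delta^3. \tag{B1}
$$

Now take $m=\lceil C'L\rceil$. Divide $D_0\setminus D_1$ by nested streamlines into $2m$ such steps, with $\delta\ge\Delta/(8m)$. Fewer than $m/2$ steps have $e'>2e/m$. If $C_N$ is large enough in terms of $C'$, Eq. (B1) halves the oscillation in each of the other steps.

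The outer $m$ steps, applied to $T$, give $\operatorname{osc}T\le2^{-m/2}$ on the intermediate disc $D_*$. On $D_*$ write $\omega=f+f'$, where $f$ solves the unforced equation with the boundary values of $\omega$. Then $f'$ has zero boundary values and source $R\,\partial_x(T-\min_{D_*}T)$. Stampacchia's estimate [15] gives $|f'|\le CR\,2^{-m/2}$. Its constant is independent of $\mathbf v$, since advection drops out on testing with $(\pm f'-t)_+$.

The inner $m$ steps give $\operatorname{osc}_{D_1}f\le2M\,2^{-m/2}$. By Eq. (A1), a large choice of $C'$ completes the proof. ∎

## Appendix C: Proof of Proposition 1

By the symmetry $(x,\psi)\mapsto(-x,-\psi)$, assume $\omega>\Omega$ on $G$. Fix $y_0\in G$ with $\omega(y_0)\ge2\Omega$, and put

$$
E=\int_G\omega^2,\qquad d=R^2E/\Omega^4.
$$

Since $|G|\le E/\Omega^2$, Eq. (A3) gives

$$
\int_G(|\nabla\omega|+R)^2\le4\Omega^2d,\qquad\int_G\omega\le E/\Omega. \tag{C1}
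$$

For topological statements we collapse each plate to a point, so that $\overline V$ becomes a sphere.

### 1. An annulus contained in the vortex

Consider contours of $\omega$ in $G$ at regular levels $t\in(3\Omega/2,2\Omega)$. The *inside* of such a contour is the side not containing $y_0$. Call the contour *proper* if its inside contains a point outside $G$. Proper contours exist at every such level, since $y_0$ is separated from the plates.

Let $a(t)$ be the least area inside a proper contour at level $t$. The inside contains a point where $\omega=\Omega$, so Eq. (A1) gives $R^{-O(1)}\le a(t)\le\Lambda$. Among $CL$ nearly equally spaced regular levels, two consecutive ones $t_0<t_1$ therefore satisfy $a(t_1)<2a(t_0)$. Their gap is $\tau=t_1-t_0\gtrapprox\Omega$.

Let $\Sigma_1$ attain $a(t_1)$. The component of $\{\omega>t_0\}$ containing $\Sigma_1$ lies in $G$, and its complement consists of disjoint discs. Each of these discs that lies inside $\Sigma_1$ and is not contained in $G$ has area at least $a(t_0)$. There is thus exactly one such disc. Its boundary and $\Sigma_1$ bound a closed annulus $\mathcal A_0\subset G$.

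Choose nested closed annuli $\mathcal A_0\supset\dots\supset\mathcal A_J$, bounded by essential contours of $\omega$, with $J=\lceil CL\rceil$. At each stage the two boundary levels move inward by amounts between $\tau/(16J)$ and $\tau/(4J)$. The boundary levels of $\mathcal A_J$ then differ by at least $\tau/2$. By Eq. (C1) and the coarea formula, the levels can be chosen so that

$$
\int_{\partial\mathcal A_j}(|\nabla\omega|+R)\lessapprox\Omega d\qquad(j\ge1). \tag{C2}
$$

The two components of $\mathcal A_j\setminus\mathcal A_{j+1}$ are called *collars*. On each collar, $\omega$ varies by $\gtrapprox\Omega$.

On $\mathcal A_0$ the function $\psi$ is strictly subharmonic. Let $k$ be Lipschitz and vanish on $\partial\mathcal A_j$. For $\Delta>0$ put $u=\max_{\mathcal A_j}\psi+\Delta-\psi$. Testing $\nabla^2\psi=\omega$ with $k^2/u$ gives

$$
\int_{\mathcal A_j}\left(\frac{k^2\omega}{u}+\frac{k^2|\nabla\psi|^2}{2u^2}\right)\le2\int_{\mathcal A_j}|\nabla k|^2. \tag{C3}
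$$

### 2. Pools of uniform vorticity

Set $\delta_0=C_N^{1/2}L(E/\Omega)^{1/2}$, and choose a grid $c_i=c_0+i\delta_0$ of regular nonzero values of $\psi$. A *pool* is a closed disc such that:

- it is bounded by a streamline at some level $c_i$;
- it lies in a disc $D\subset\mathcal A_0$ bounded by a streamline at level $c_{i+1}$;
- it contains a point where $\psi\le c_{i-1}$.

Integration by parts and Eq. (C1) give

$$
\int_{D\cap\{\psi>c_i\}}|\nabla\psi|^2=\int_D\omega\min(c_{i+1}-\psi,\delta_0)\le\delta_0E/\Omega.
$$

By Lemma 2, $\omega$ varies by at most $R^{-N}$ on each pool.

Equation (A1) gives $\delta_0\ge R^{-O(1)}$, and shows that each pool has area at least $R^{-O(1)}$, with exponents independent of $N$. Pools are nested or disjoint, so there are at most $R^{O(1)}$ maximal ones. Let $\mathcal P$ be their union and $\mathcal N=\omega(\mathcal P)$. We fix $N$ so that $|\mathcal N|\le1\le\tau/4$.

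By the maximum principle, sublevel components of $\psi$ within a disc in $\mathcal A_0$ have no holes. This gives the following property.

**(P)** If a streamline at level $c$ bounds a disc in $\mathcal A_0$, every point of the disc with $\psi\le c-3\delta_0$ belongs to $\mathcal P$.

### 3. Variation of the stream function outside the pools

Define

$$
\Delta_j=\max_{\mathcal A_j}\psi-\inf_{\mathcal A_j\setminus\mathcal P}\psi.
$$

This is nonincreasing in $j$, and $\Delta_0\le R^{O(1)}$. We claim that

$$
\Delta_J\lessapprox\delta_0+d. \tag{C4}
$$

If the constant in $J$ is large enough, either $\Delta_J\le\delta_0$, or $\Delta_{j+2}\ge\Delta_j/2$ for some $j$. In the second case write $\Delta=\Delta_j$. We may assume $\Delta\ge24\delta_0$, since otherwise Eq. (C4) holds.

Choose $y_+\in\mathcal A_{j+2}$ and $y_-\in\mathcal A_{j+2}\setminus\mathcal P$ with $\psi(y_+)-\psi(y_-)\ge3\Delta/8$. The interval $I=(\psi(y_-)+3\delta_0,\psi(y_+))$ has length at least $\Delta/4$.

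Apply Eq. (C3) with $k=1$ on $\mathcal A_{j+1}$ and with $k$ a truncated affine function of $\omega$ on each collar. Equation (C1) gives $\int|\nabla k|^2\lessapprox d$. Since $u\le2\Delta$ where $\psi\in I$,

$$
e:=\int_{\mathcal A_{j+1}\cap\{\psi\in I\}}|\nabla\psi|^2\lessapprox\Delta^2d. \tag{C5}
$$

For each regular nonzero $c\in I$, some streamline at level $c$ separates $y_-$ from $y_+$. It therefore meets $\mathcal A_{j+2}$.

This streamline cannot bound a disc in $\mathcal A_{j+1}$. Such a disc would have $\psi\le c$, so it would contain $y_-$, contradicting (P). Hence the streamline either crosses a collar of $\mathcal A_{j+1}\setminus\mathcal A_{j+2}$ or is essential in $\mathcal A_{j+1}$. One of these alternatives occurs on a set of levels of measure at least $\Delta/8$.

*Crossing streamlines.* One collar is crossed on a set of levels of measure at least $\Delta/16$. Lemma 1 and Eqs. (C1), (C2), and (C5) give

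$$
\Omega\Delta^2\lessapprox\Delta\,\Omega d+\Omega(de)^{1/2}\lessapprox\Omega\Delta d.
$$

Thus $\Delta\lessapprox d$.

*Essential streamlines.* Two of them have levels differing by at least $\Delta/9$.

Suppose first that they bound nested discs in $V$. The inner disc contains a whole collar, on which $\omega$ varies by more than $1$. The hypothesis of Lemma 2 must then fail, so $\Delta^3\lessapprox e$. By Eq. (C5), $\Delta\lessapprox d$.

Otherwise both streamlines wind around the cylinder. Let $\phi$ be $1$ below them and $0$ above them, and a truncated affine function of $\psi$ in between. Testing the temperature equation with $\phi$ gives $\Lambda\,\mathrm{Nu}=\int\nabla\phi\cdot\nabla T$. By Eqs. (3) and (C5),

$$
\Lambda\,\mathrm{Nu}\le\int|\nabla\phi|^2\lessapprox d\le\Lambda\,\mathrm{Nu}\,R^3/\Omega^4\le\Lambda\,\mathrm{Nu}\,R^{-0.02}.
$$

This is impossible for large $R$, and Eq. (C4) is proved.

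### 4. Balance of buoyancy and diffusion

For regular $t$ between the boundary levels of $\mathcal A_J$, let $A(t)$ and $Q(t)$ be the integrals of $|\nabla\omega|^{-1}$ and $|\nabla\omega|$ over $\{\omega=t\}\cap\mathcal A_J$. The squared length of this set is at most $AQ$. Equation (A5) therefore gives $Q\le R^2A$.

We also have $\int A\,dt\le\Lambda$ and $A(t)\ge R^{-O(1)}$. The lower bound follows from Eq. (A1), because an essential contour either winds around the cylinder or encloses a collar.

Remove $\mathcal N$ from this interval of levels and close up the gaps. The result is an interval of length at least $\tau/4$, with coordinate $s$. Let $k(s)$ be Lipschitz and vanish at its ends. Regard $k$ as a function of $\omega$, constant on each removed interval.

Apply Eq. (C3) on $\mathcal A_J$ with $\Delta=\Delta_J+\delta_0$. Since $u\le2\Delta$ outside the pools, the coarea formula gives

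$$
\int k^2A\,ds\le\lambda^2\int k'^2A\,ds,\qquad\lambda=2R(\Delta/\Omega)^{1/2}.
$$

Let $m(r)$ be the integral of $A$ over the central subinterval of half-length $r$. Choose $k=1$ there, decreasing linearly to zero over a further distance $\lambda$. This gives $m(r+\lambda)\ge2m(r)$ whenever $r+\lambda\le\tau/8$.

Because $m(\tau/16)\ge R^{-O(1)}$ and $m\le\Lambda$, at most $CL$ doublings are possible. Hence $\lambda\gtrapprox\Omega$. With Eq. (C4), this reads

$$
\frac{\Omega^3}{R^2}\lessapprox\left(\frac E\Omega\right)^{1/2}+\frac{R^2E}{\Omega^4}.
$$

Whichever term on the right is larger, $E\gtrapprox\Omega^7/R^4$. ∎

## Appendix D: Proof of Proposition 2

Put $c_*=L(R/\mathrm{Nu})^{1/2}$. By Eq. (8), $c_*\ge R^{0.3}$. Recall also that $\Omega\ge R^{0.755}$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

### 1. A heat current that vanishes in the vortices

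Let $\zeta=\chi(\psi/c_*)\chi(2\omega/\Omega)$, with partial derivative $\zeta_\omega$, and define

$$
\mathbf J=\zeta T\mathbf v-\mathbf J_d,\qquad\mathbf J_d=\zeta\nabla T+\sigma T\zeta_\omega\nabla\omega.
$$

This current vanishes where $|\omega|\ge\Omega$ or $|\psi|\ge2c_*$. Its flux through the lower plate is $\Lambda\,\mathrm{Nu}$. Equation (1) gives

$$
\nabla\cdot\mathbf J=\sigma RT\zeta_\omega\partial_xT-\nabla\zeta\cdot\nabla T-\sigma\nabla(T\zeta_\omega)\cdot\nabla\omega.
$$

Thus $|\nabla\cdot\mathbf J|\le C(h^2+h|\nabla T|)$, where

$$
h=\mathbf 1_{|\omega|>\Omega/2}\frac{|\nabla\omega|+R}{\Omega}+\mathbf 1_{|\psi|<2c_*}\frac{|\nabla\psi|}{c_*}.
$$

Testing $\nabla^2\psi=\omega$ with a truncation of $\psi$ gives $\int_{|\psi|<2c_*}|\nabla\psi|^2\le2c_*\|\omega\|_1$. By Eqs. (3) and (A3),

$$
\int h^2\le C\left[R^3\mathrm{Nu}/\Omega^4+(R\,\mathrm{Nu})^{1/2}/c_*\right]\le C\,\mathrm{Nu}/L.
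$$

Using also Eqs. (8) and (A2), we obtain

$$
\|\nabla\cdot\mathbf J\|_1\le C\,\mathrm{Nu}\,L^{-1/2},\qquad\|\mathbf J_d\|_2^2\le C\,\mathrm{Nu},\qquad|\mathbf J_d|\le R^{2/5}. \tag{D1}
$$

The last bound holds because $15/13-0.755<2/5$.

Define the *cost* of a polygonal path as $\int|\mathbf J\cdot\mathbf n|$ along it. By Eq. (D1) and the divergence theorem, a simple closed polygon winding around the cylinder costs at least $\Lambda\,\mathrm{Nu}/2$. The same holds for any closed polygon with nonzero winding number, since it contains a simple one. We construct such a polygon at low cost.

### 2. Cheap segments

Write $\psi=\psi_1+\psi_2$, where $\psi_1$ vanishes on the plates and $\nabla^2\psi_1=\omega\,\chi(\omega/2\Omega)$. The logarithmic inequality of Appendix A gives

$$
|\mathrm{Hess}\,\psi_1|\le\beta:=C\Omega L=C\,\mathrm{Nu}^2/L.
$$

Put $\delta=\beta^{-1/2}$, so that $R^{-1/2}\le\delta\le R^{-3/8}$.

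Work in the reflected plane, identified with $\mathbb C$. Outside $K=\{|\omega|\ge2\Omega\}$, the function $\psi_2$ is harmonic, so $\Phi=\partial_x^2\psi_2-i\partial_x\partial_z\psi_2$ is holomorphic. For a unit direction $\xi\in\mathbb C$,

$$
|\partial_\xi^2\psi-\mathrm{Re}(\xi^2\Phi)|\le\beta. \tag{D2}
$$

A segment in direction $\xi$ costs at most $\int\mathbf 1_{|\psi|<2c_*}(|\partial_\xi\psi|+R^{2/5})$. This is at most $Cc_*$ in each of the following cases.

- **The segment has $|\partial_\xi^2\psi|\ge\beta$ throughout.** Then $\psi$ has at most two intervals of monotonicity. The set $\{|\psi|<2c_*\}$ has length at most $C(c_*/\beta)^{1/2}$, and $R^{2/5}(c_*/\beta)^{1/2}\le c_*$.
- **The segment has length at most $2\delta$.** Either $\psi$ is monotone on it, or $\partial_\xi\psi$ vanishes somewhere and the variation of $\psi$ is $\lessapprox M\delta^2$. Both $M\delta^2$ and $R^{2/5}\delta$ are smaller than $c_*$ by a power of $R$.

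### 3. From a point of large strain to a vortex

**Lemma 3.** *A point of $\overline V\setminus K$ with $|\Phi|\ge8\beta$ can be joined to $K$ in $\overline V$ by a path of cost at most $CL^5c_*$.*

*Proof.* The set $K$ is nonempty, since otherwise $\Phi=0$. Put $\varrho(y)=\mathrm{dist}(y,K)\le\Lambda+2$, and

$$
s(y)=L^{-1}\ln\frac{\Lambda+2}{\varrho(y)},\qquad P(y)=\ln|\Phi(y)|+s(y)^2.
$$

We have $0\le s\le1$ when $\varrho\ge\delta/2$. We construct a chain of points along which $P$ increases, so that $|\Phi|\ge8\beta/e$ at every point of the chain.

Let $y$ be the current point and $y_*\in K$ a nearest point. If $\varrho(y)\le\delta$, finish with the segment to $y_*$. Otherwise, on the disc $|y'-y|<\varrho(y)$ define the holomorphic function

$$
\Psi(y')=\frac{\Phi(y')}{\Phi(y)}\left(\frac{y'-y_*}{y-y_*}\right)^{-2s(y)/L}.
$$

Since $\varrho(y')\le|y'-y_*|$,

$$
P(y')-P(y)\ge\ln|\Psi(y')|+[s(y')-s(y)]^2. \tag{D3}
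$$

Let $m(t)=\max_{|y'-y|\le t}|\Psi(y')-1|$. Let $r$ be the largest radius not exceeding $\varrho(y)/4$ with $m(r)\le L^{-3}$.

If $r=\varrho(y)/4$, move a distance $r$ toward $y_*$. Then $s$ increases by $\ln(4/3)/L$, and Eq. (D3) shows that $P$ increases by at least $L^{-2}/C$.

If $r<\varrho(y)/4$, then $m(r)=L^{-3}$, while $m(2r)\le R^{O(1)}$ by Eq. (A1). Hadamard's three-circle theorem gives $m(r-r/L)\ge L^{-3}/C$. The Borel–Carathéodory inequality [16] then gives a point with $|y'-y|=r$ and $\mathrm{Re}\,\Psi(y')\ge1+L^{-4}/C$. Move to that point. By Eq. (D3), $P$ increases by at least $L^{-4}/C$.

Since $0\le P\le CL$ along the chain, it ends within $CL^5$ steps.

On each disc $|y'-y|\le r$ we have $|\Phi(y')/\Phi(y)-1|\le1/4$. Join $y$ to the next point by two segments in the perpendicular directions $\xi$ for which $\xi^2\Phi(y)$ is real. They stay in the disc, and Eq. (D2) gives $|\partial_\xi^2\psi|\ge(6/e-1)\beta\ge\beta$ on them.

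Finally, fold the path into $\overline V$ by reflection. Each segment becomes a bounded number of cheap segments. ∎

### 4. A closed barrier

By Eq. (D1), some height $z_0\in(0,\delta)$ satisfies

$$
\int_0^\Lambda|\mathbf J_d(x,z_0)|\,dx\le C(\mathrm{Nu}/\delta)^{1/2}.
$$

Divide the layer $0\le z\le\delta$ into boxes of width between $\delta/2$ and $\delta$. Call a box *bad* if it contains a point $y_j$ that lies in $K$ or has $|\Phi(y_j)|\ge8\beta$.

In every other box, $|\partial_zv_z|\le9\beta$, and so $|v_z|\le9\beta^{1/2}$. The parts of the line $z=z_0$ in these boxes have total cost at most

$$
9\Lambda\beta^{1/2}+C(\mathrm{Nu}/\delta)^{1/2}\le C\,\mathrm{Nu}\,L^{-1/4}. \tag{D4}
$$

There must therefore be at least one bad box.

In each bad box, replace the line by two cheap segments through $y_j$. Use Lemma 3 to join $y_j$ to $K$, and thus to an $\Omega$-vortex $G_j$.

Form a graph with vertices $y_j$ and two kinds of edges. Consecutive vertices are joined along the modified line. Any two vertices with the same $G_j$ are joined through that vortex, where $\mathbf J=0$. Apart from the contribution (D4), each edge costs at most $CL^5c_*$.

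Take a cycle with nonzero winding number and the fewest edges. It repeats no vertex. If four of its vertices belonged to one vortex, two of them would be nonadjacent. The edge between these two would split the cycle into two shorter cycles, one of which has nonzero winding number. The cycle therefore has at most $3n(\Omega)$ edges.

Comparing its cost with the lower bound of step 1 gives

$$
\tfrac12\Lambda\,\mathrm{Nu}\le C\,\mathrm{Nu}\,L^{-1/4}+CL^5c_*\,n(\Omega).
$$

For large $R$ this yields $n(\Omega)\gtrapprox\mathrm{Nu}/c_*\gtrapprox\mathrm{Nu}^{3/2}R^{-1/2}$. ∎
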